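\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Augmentations and Rulings over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leverson proved that a Legendrian knot in $\R^3$ has an augmentation to a field if and only if it has a normal ruling, and that even graded augmentations to fields send $t$ to $-1$. We determine exactly which rings can replace the field. The first statement holds over a ring $S$ if and only if $S$ has a homomorphism to a division ring. The second holds if and only if $S^*\to K_1(S)$ is injective; in general, the possible images of $-t$ form the kernel of this map. We also treat odd gradings, and we compute the possible images of $t$ for each knot over each division ring.
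\end{abstract}
\maketitle

\section{Introduction}

Two of the basic invariants of a Legendrian knot $\Lambda$ in $(\R^3,\ker(dz-ydx))$ are its Chekanov--Eliashberg differential graded algebra (DGA) and the count of normal rulings of its front. The DGA was defined over $\Z/2$ in \cite{Ch} and lifted to $\Z[t,t^{-1}]$ in \cite{ENS}. Normal rulings were introduced in \cite{CP,Fu}. By work of Fuchs \cite{Fu}, Fuchs--Ishkhanov \cite{FI}, and Sabloff \cite{Sa}, the DGA has an augmentation to $\Z/2$ precisely when the front has a normal ruling.

Leverson \cite[Theorem 1.1]{Le} extended this to every field $F$. For $\rho$ dividing twice the rotation number $r(\Lambda)$, the theorem makes two assertions:
\begin{enumerate}
\item[(L1)] the DGA has a $\rho$-graded augmentation $\epsilon$ to $F$ if and only if $\Lambda$ has a $\rho$-graded normal ruling;
\item[(L2)] if $\rho$ is even, then every such $\epsilon$ has $\epsilon(t)=-1$.
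\end{enumerate}
For fields, this correspondence also has a quantitative form \cite{HR} and an extension to links in $\#^k(S^1\times S^2)$ \cite{Le2}. Neither assertion holds for all rings. Sivek \cite{Si} found knots that have an ungraded augmentation to $M_2(\Z/2)$ but no ruling. Ng and Rutherford \cite{NR} related augmentations to matrix algebras to rulings of satellites, and there $t$ need not go to $-1$; see also \cite{LR}.

In this paper we find the exact range of validity of both assertions. Rings will be associative, unital, and nonzero, and $S^*$ is the group of units of $S$. We use the fully noncommutative DGA $(\A,\partial)$ over $\Z$, in which $t$ is not required to commute with the other generators, and we set
\[\Aug_\rho(\Lambda,S)=\{\epsilon(t):\epsilon:\A\to S\text{ a $\rho$-graded augmentation}\}\subset S^*.\]
The DGA over $\Z[t,t^{-1}]$ used in \cite{Le} is the quotient of $\A$ in which $t$ is central. Restrictions on augmentations of $\A$ apply to this quotient, and augmentations with $\epsilon(t)$ central descend to it. In particular, our main result holds for both versions.

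\begin{thm}\label{thm:main}
Let $S$ be a ring and let $\rho\geq0$. The following are equivalent.
\begin{enumerate}
\item A Legendrian knot $\Lambda$ with $\rho\mid2r(\Lambda)$ has a $\rho$-graded augmentation to $S$ if and only if it has a $\rho$-graded normal ruling.
\item There is a homomorphism from $S$ to a division ring.
\end{enumerate}
If \textup{(2)} fails, then some Legendrian knot with $r=0$ has a $0$-graded augmentation $\epsilon$ to $S$ with $\epsilon(t)=-1$, and has no normal ruling, not even an ungraded one.
\end{thm}

The main work is to prove the last sentence. We encode finite pieces of linear algebra over $S$ in knots, in such a way that any ruling assigns integer ranks to the matrices involved. A compactness argument and a theorem of Cohn and Malcolmson then produce a division ring.

The correct form of (L2) is a statement about the group $K_1(S)$, which we write additively. Let $[u]\in K_1(S)$ be the class of $u\in S^*$.

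\begin{thm}\label{thm:K1}
For every ring $S$ and every $\rho\geq0$,
\[\bigcup_\Lambda\Aug_\rho(\Lambda,S)=\begin{cases}
\{-u:u\in S^*,\ [u]=0\}&\text{if $\rho$ is even,}\\
\{-u:u\in S^*,\ [u]\in2K_1(S)\}&\text{if $\rho$ is odd,}
\end{cases}\]
where the union is over all Legendrian knots with $\rho\mid2r(\Lambda)$.
\end{thm}

Combining the two theorems gives:

\begin{cor}\label{cor:both}
Let $\rho$ be even. Both \textup{(L1)} and \textup{(L2)} hold for $(\A,\partial)$ with $S$ in place of $F$ if and only if $S$ has a homomorphism to a division ring and $S^*\to K_1(S)$ is injective.
\end{cor}

Every commutative ring satisfies these conditions, because of the determinant. So $t+1$ is zero, and not merely nilpotent, in the coordinate ring of the scheme of even graded augmentations. For $S=M_n(F)$ and $\rho$ even, the possible values of $-\epsilon(t)$ are exactly the matrices of determinant $1$.

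Over a division ring we can compute $\Aug_\rho(\Lambda,S)$ for each individual knot. A normal ruling $R$ determines a compact connected surface $\Sigma_R$ with boundary $\Lambda$ (see \S\ref{sec:rulings}). Let $b$ be its first Betti number. Define $S^*(R)$ to be the set of products of $b/2$ commutators in $S^*$ if $\Sigma_R$ is orientable, and the set of products of $b$ squares in $S^*$ if it is not.

\begin{thm}\label{thm:division}
Let $\Lambda$ be a Legendrian knot in plat position with $\rho\mid2r(\Lambda)$, and let $S$ be a ring. Then
\[\Aug_\rho(\Lambda,S)\supset\bigcup_R\{-u:u\in S^*(R)\},\]
where $R$ runs over the $\rho$-graded normal rulings of $\Lambda$. If $S$ is a division ring, then equality holds.
\end{thm}

For a field, this specializes to Theorems 1.1 and 1.2 of \cite{Le}.

For example, the right handed trefoil with $tb=1$ has generators $c_1,c_2,c_3$ of degree $0$ and $q_1,q_2$ of degree $1$, with
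\[\partial q_1=t+c_1+c_3+c_1c_2c_3,\qquad\partial q_2=1-c_1-c_3-c_3c_2c_1.\]
Given $a,b\in S^*$, set $\epsilon(c_1)=a$, $\epsilon(c_3)=b$, and $\epsilon(c_2)=b^{-1}(1-a-b)a^{-1}$. This is an augmentation when $\epsilon(t)=-ab^{-1}a^{-1}b$. The largest genus of a ruling surface of this knot is $1$, so over a division ring no other values occur.

\subsection{Outline of the article}
In \S\ref{sec:background} we describe augmentations of plats by sequences of triangular matrices and explain how to build knots from such sequences. Theorem \ref{thm:K1} is proved in \S\ref{sec:t}. In \S\ref{sec:division} we prove Theorem \ref{thm:division}, which gives one implication of Theorem \ref{thm:main}. The other implication is proved in \S\ref{sec:noruling}.

\section{Background Material}\label{sec:background}

\subsection{Plat diagrams and the DGA}\label{sec:dga}
Every Legendrian knot has a front in {\bf plat position}: $m$ left cusps, then $n$ crossings, then $m$ right cusps. Number the strands $1,\dots,2m$ from top to bottom. The front is determined by its {\bf word} $\sigma_{k_1}\cdots\sigma_{k_n}$, where $\sigma_k$ is a crossing of strands $k$ and $k+1$.

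Orient $\Lambda$. The {\bf direction} of a strand is $+1$ if it points right and $-1$ if it points left. Let $x_i$ and $s_i$ be the directions of the upper strands of the $i$th left cusp and the $i$th right cusp, respectively. Let $\lambda$ be the number of $i$ with $x_i=-1$, and $\kappa$ the number with $s_i=-1$. A crossing is positive when its strands have the same direction. If there are $n_+$ positive and $n_-$ negative crossings, then $r=\lambda-\kappa$ and $tb=n_+-n_--m$. Since $tb+r$ is odd for a knot,
\begin{equation}\label{eq:parity}
m+n+\lambda+\kappa\equiv1\pmod 2.
\end{equation}

A {\bf Maslov potential} $\mu$ assigns an element of $\Z/\rho$ to each strand, is constant along strands through crossings, and is one larger on the upper strand of each cusp than on the lower. It exists if and only if $\rho\mid2r$. The degree mod $\rho$ of a crossing is the difference of the potentials of its strands. Positive crossings are those of even degree.

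The algebra $\A$ is freely generated over $\Z$ by the crossings $c_1,\dots,c_n$, the right cusps $q_1,\dots,q_m$, and an invertible element $t$. Put the base point at a right cusp, and let $t_i=t$ at that cusp and $t_i=1$ at the others. We use the signs of \cite{Ng}, and we write the differential recursively as in \cite{NRSSZ}. For $a<b$, let $A^j_{ab}\in\A$ count the half-disks which start at a left cusp and end between strands $a$ and $b$ just after $c_j$. Thus $A^0_{2i-1,2i}=1$ and the other $A^0_{ab}$ vanish. For $k=k_j$, $a<k$, and $b>k+1$, we have $A^j_{k,k+1}=0$ and
\begin{equation}\label{eq:recursion}
\begin{aligned}
A^j_{ak}&=A^{j-1}_{a,k+1}+A^{j-1}_{ak}c_j,&A^j_{a,k+1}&=A^{j-1}_{ak},\\
A^j_{k+1,b}&=A^{j-1}_{kb}-(-1)^{|c_j|}c_jA^{j-1}_{k+1,b},\qquad&A^j_{kb}&=A^{j-1}_{k+1,b},
\end{aligned}
\end{equation}
while the remaining entries do not change. Then
\[\partial c_j=\pm A^{j-1}_{k,k+1},\qquad\partial q_i=t_i^{s_i}+A^n_{2i-1,2i},\qquad\partial t=0.\]
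Some authors replace $t$ by $t^{-1}$, which affects none of our theorems.

A {\bf $\rho$-graded augmentation} to $S$ is a unital ring map $\epsilon:\A\to S$ with $\epsilon\circ\partial=0$ which vanishes on generators whose degree is nonzero mod $\rho$. The set $\Aug_\rho(\Lambda,S)$ is closed under conjugation. It is a Legendrian isotopy invariant, because $(\A,\partial)$ is invariant up to stable tame isomorphism \cite{ENS,NR,LR}.

\subsection{Rulings}\label{sec:rulings}
A {\bf normal ruling} of a plat divides the strands into pairs on each vertical line between crossings. At both ends, $2i-1$ is paired with $2i$. At a crossing $\sigma_k$, strands $k$ and $k+1$ are not paired with each other. Either the pairing follows the strands through the crossing, or the pairing of positions is unchanged, in which case the crossing is a {\bf switch}. At a switch, the intervals joining $k$ and $k+1$ to their partners must be disjoint or nested. Pairs whose intervals are neither disjoint nor nested are called {\bf interlaced}. The ruling is {\bf $\rho$-graded} if all switches have degree $0$ mod $\rho$. The existence of a $\rho$-graded normal ruling does not depend on the front \cite{CP}.

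Smoothing the switches of a ruling $R$ horizontally divides the front into $m$ pairs of {\bf ruling paths}, and each pair bounds a disk. The surface $\Sigma_R$ consists of these disks together with a half-twisted band at each switch. Its boundary is $\Lambda$, and it is orientable if and only if all switches are positive crossings (compare \cite{Ka}).

\subsection{Complexes and movies}
The notions in this section are a noncommutative form of Morse complex sequences; see \cite{HR,NRSSZ}.

A {\bf complex} over $S$ is a strictly upper triangular square matrix $D$ with $D^2=0$, together with potentials $\mu_a\in\Z/\rho$ such that $D_{ab}=0$ unless $\mu_a=\mu_b+1$. We call the indices strands, and we write $|D|$ for their number. A {\bf bundle} is a nonempty set $I$ of consecutive strands. The diagonal block $D_I$ is again a complex. We say $D$ is {\bf contractible} if $DH+HD=1$ for some matrix $H$. Taking a homogeneous component, we may assume $H_{ab}=0$ unless $\mu_a=\mu_b-1$.

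A matrix has {\bf degree zero} if its nonzero entries join strands of equal potential. We call it {\bf unipotent} if it has degree zero and is upper triangular with ones on the diagonal. Conjugation by a unipotent matrix takes complexes to complexes and preserves the entries $D_{a,a+1}$.

\begin{defn}
A {\bf movie} is a finite sequence of complexes, each obtained from the preceding one by conjugating by a unipotent matrix, or by transposing strands $k$ and $k+1$ when $D_{k,k+1}=0$. Its {\bf word} has one crossing $\sigma_k$ for each transposition.
\end{defn}

Movies can be run backwards. To {\bf exchange} two adjacent bundles is to cross each strand of one with each strand of the other exactly once, with no other crossings. Let $e_{ab}$ denote a matrix unit. Let $B_k(c)$ be the identity matrix with the block $\smat c110$ in positions $k,k+1$. Thus $B_k(0)$ is a transposition and $B_k(c)=(1+ce_{k,k+1})B_k(0)$. We always require $c=0$ unless $\mu_k=\mu_{k+1}$.

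\begin{lem}\label{lem:moves}
Let $D$ be a complex.
\begin{enumerate}
\item If permuting the strands of $D$ gives a strictly upper triangular matrix, then any reduced word for the permutation is the word of a movie between the two. In particular, two adjacent bundles can be exchanged when the block between them is zero.
\item If $D$ is divided into contractible diagonal blocks, then $D$ is unipotently conjugate to their direct sum.
\item If $X$ is unipotent, then $XB_k(c)=B_k(c+X_{k,k+1})X'$ with $X'$ unipotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two strands which cross occur in opposite orders at the two ends, so both entries between them vanish.

(2) Suppose $D=\smat LF0{L'}$ and $LH+HL=1$. Conjugating by $\smat1C01$ replaces $F$ by $F+LC-CL'$. Since $LF+FL'=0$, this is zero for $C=-HF$. Now induct on the number of blocks.

(3) Write $X(1+ce_{k,k+1})=(1+(c+X_{k,k+1})e_{k,k+1})X''$. Then $X''$ is unipotent with $X''_{k,k+1}=0$, so $X'=B_k(0)X''B_k(0)$ is unipotent.
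\end{proof}

For $g\in\GL_N(S)$, let $E_\ell[g]=\smat0g00$ be the contractible complex with $N$ strands of potential $\ell+1$ followed by $N$ strands of potential $\ell$. We call $\ell$ its {\bf level}. When $N=1$ we call it an {\bf eye}. Write $E(y_1,\dots,y_m)$ for a direct sum of eyes with entries $y_i\in S^*$.

For $g,g',C\in\GL_N(S)$, there is a movie with $N^2$ crossings
\begin{equation}\label{eq:slide}
E_{\ell+1}[g]\oplus E_\ell[g']\ \longrightarrow\ E_{\ell+1}[gC]\oplus E_\ell[-Cg'].
\end{equation}
To see this, conjugate by $\smat1C01$ on the two middle bundles, which have the same potential, and then exchange them. The new diagonal blocks are $E_{\ell+1}[gC]$ and $E_\ell[-Cg']$, and Lemma \ref{lem:moves}(2) splits them.

\subsection{Movies and augmentations}

\begin{prop}\label{prop:dictionary}
Let $\Lambda$ be a knot in plat position with a Maslov potential in $\Z/\rho$.
\begin{enumerate}
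\item If $\epsilon$ is a $\rho$-graded augmentation to $S$, then the matrices
\[D_0=E(x_1,\dots,x_m),\qquad D_j=B_{k_j}(\epsilon(c_j))^{-1}D_{j-1}B_{k_j}(\epsilon(c_j))\]
are complexes, $(D_{j-1})_{k_j,k_j+1}=0$, and $(D_n)_{2i-1,2i}=-s_i\epsilon(t_i)^{s_i}$.
\item Suppose a movie with the word of $\Lambda$ leads from $E(x_1,\dots,x_m)$ to $E(y_1,\dots,y_m)$. Put $\tau_i=-s_iy_i^{s_i}$. Then the product of the $\tau_i$, in the order in which $\Lambda$ passes the right cusps, belongs to $\Aug_\rho(\Lambda,S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply each row of $\epsilon(A^j)$ by the direction of its strand. When $\epsilon(\partial c_j)=0$, the recursion \eqref{eq:recursion} becomes conjugation by $B_k(\epsilon(c_j))$, whose inverse has the block $\smat011{-\epsilon(c_j)}$. The $(k+1,k)$ entry of $D_j$ equals the $(k,k+1)$ entry of $D_{j-1}$. By induction on $j$, all the equations $\epsilon(\partial c_j)=0$ hold if and only if all the $D_j$ are strictly upper triangular. In that case, the equations $\epsilon(\partial q_i)=0$ are the stated conditions on $D_n$. This proves (1), and its converse as well.

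For (2), the right cusps cut $\Lambda$ into $m$ arcs. Assign a unit $z$ to each arc, and conjugate the whole movie by the resulting diagonal matrices. We obtain a movie with the same initial complex, in which $\tau_i$ is replaced by $z_{\mathrm{in}}^{-1}\tau_iz_{\mathrm{out}}$. Here the subscripts refer to the arcs entering and leaving the cusp. We can therefore make $\tau_i=1$ away from the base point, without changing the conjugacy class of the product.

Now use Lemma \ref{lem:moves}(3) to move all unipotent conjugations to the end of the movie. This gives values $\epsilon(c_j)$ such that each $D_j$ is unipotently conjugate to a complex of the movie. So the $D_j$ are complexes and $(D_n)_{2i-1,2i}=y_i$. The converse of (1) gives the augmentation.
\end{proof}

The plat with the word of a given movie is usually a link. The next lemma turns it into a knot.

\begin{lem}\label{lem:close}
Suppose a movie with potentials in $\Z/\rho$ has an even number of crossings and leads from $E(1,\dots,1)$ to a sum of eyes with one entry $u$ and all other entries $1$. Then there is a Legendrian knot $\Lambda$ with $\rho\mid2r(\Lambda)$ and $-u\in\Aug_\rho(\Lambda,S)$. It is a plat whose word begins with the word of the movie, possibly with further strands below those of the movie.
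\end{lem}

\begin{proof}
Call two eyes of the final complex {\bf neighbors} if their levels differ by $1$. Add eyes with entry $1$ at the bottom, untouched by the movie, until the graph of neighbors is connected.

If the plat has several components, then two neighbors lie on different components. Bring them together by exchanging eyes. Each exchange uses four crossings and does not change which right cusps lie on a common component. Then apply \eqref{eq:slide} with $N=1$ and $C=1$. This adds one crossing, changes the sign of one entry, preserves the levels, and joins the two components. Repeat until the plat is a knot $\Lambda$. The potentials of the movie form a Maslov potential, so $\rho\mid2r(\Lambda)$.

The final entries are now signs, except for one entry $\pm u$, and the product of all these signs is $(-1)^n$. Orient $\Lambda$ so that $s_i=1$ at the entry $\pm u$. Conjugate the movie by the sign $x_i$ along the lower strand of the $i$th left cusp. It now starts at $E(x_1,\dots,x_m)$, and the product of the final signs is $(-1)^{n+\lambda}$. Proposition \ref{prop:dictionary}(2) and \eqref{eq:parity} give an augmentation with $\epsilon(t)=(-1)^{m+\kappa+n+\lambda}u=-u$.
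\end{proof}

\subsection{$K_1$ and rank functions}
Let $\EL_N(S)$ be the group generated by the elementary matrices $1+ae_{ij}$, $i\neq j$. Then $K_1(S)=\GL_\infty(S)/\EL_\infty(S)$. We use the following standard facts \cite[Chapter III]{We}. The class of a block triangular matrix with invertible diagonal blocks is the sum of their classes. A transposition has class $[-1]$. The class of an automorphism of a finitely generated free module does not depend on the basis. Finally, $\diag(P,P^{-1})\in\EL_{2N}(S)$ for $P\in\GL_N(S)$.

A {\bf Sylvester rank function} on $S$ assigns a number $\rk A\geq0$ to each rectangular matrix over $S$, so that $\rk(0)=0$, $\rk(1)=1$, and
\[\rk(AB)\leq\min(\rk A,\rk B),\qquad\rk\mat AC0B\geq\rk\mat A00B=\rk A+\rk B.\]

\begin{thm}[Cohn \cite{Co}, Malcolmson \cite{Ma}]\label{thm:CM}
A ring with an integer valued Sylvester rank function has a homomorphism to a division ring.
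\end{thm}

\section{The Image of $t$}\label{sec:t}

In this section we prove the two inclusions of Theorem \ref{thm:K1}.

\subsection{Restrictions on $\epsilon(t)$}
The idea is to compare the Whitehead torsions of the complexes at the two ends of the plat.

\begin{prop}\label{prop:torsion}
Every $\rho$-graded augmentation $\epsilon:\A\to S$ satisfies $[-\epsilon(t)]\in2K_1(S)$. If $\rho$ is even, then $[-\epsilon(t)]=0$.
\end{prop}

\begin{proof}
Let $y_i=-s_i\epsilon(t_i)^{s_i}$, and let $x$ and $y$ also denote the diagonal matrices with entries $x_i$ and $y_i$. By Proposition \ref{prop:dictionary}(1) and Lemma \ref{lem:moves}(2),
\[E(x)G=GE(y),\qquad G=B_{k_1}(\epsilon(c_1))\cdots B_{k_n}(\epsilon(c_n))X,\]
for a unipotent $X$. Thus $G$ has degree zero and $[G]=n[-1]$.

List the odd numbered strands before the even numbered ones, so that $E(y)=\smat0y00$. The equation above becomes
\[G=\mat PQ0{P'},\qquad xP'=Py.\]
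The same reasoning shows that $G^{-1}$ is block triangular, so $P$ and $P'$ are invertible. Hence $n[-1]=2[P]+[y]-[x]$. Now $[x]=\lambda[-1]$ and $[y]=\pm[\epsilon(t)]+(m+\kappa)[-1]$. The first claim follows from \eqref{eq:parity}.

Suppose $\rho$ is even. Then a matrix of degree zero preserves directions, so it splits into blocks $G^+$ and $G^-$ indexed by the strands of direction $+1$ and $-1$. These blocks are $m\times m$. At a negative crossing $\epsilon(c_j)=0$, and both blocks of $B_{k_j}(0)$ are identity matrices. At a positive crossing one block is the identity and the other has class $[-1]$. Since $2[-1]=0$,
\[[G^+]-[G^-]=n_+[-1].\]
Replace $G$ by $G\smat1{-P^{-1}Q}01=\diag(P,P')$. This does not change $[G^\pm]$. From $xP'=Py$ we get
\[\mat0x{x^{-1}}0G=G\mat0y{y^{-1}}0.\]
Take the rows of direction $+1$ and the columns of direction $-1$. Each cusp has one strand of each direction, so we obtain
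\[x\,G^-=G^+\diag(y_i^{s_i})=G^+\diag(-s_i\epsilon(t_i)).\]
Therefore $[\epsilon(t)]=(m+\kappa+\lambda+n_+)[-1]$. By \eqref{eq:parity}, this says $[-\epsilon(t)]=n_-[-1]$.

It remains to show that $n_-[-1]=0$. Count the pairs of strands in which the upper has direction $-1$ and the lower has direction $+1$. There are $\binom m2+\lambda$ at the left end and $\binom m2+\kappa$ at the right end. The count changes by $\pm1$ at each negative crossing and is unchanged at positive crossings. So $n_-\equiv\lambda-\kappa\pmod2$. The invertible matrix $P$ preserves directions, so its block of direction $-1$ is an isomorphism $S^\kappa\cong S^\lambda$. Computing the class of the automorphism $-1$ of this module in the two bases gives $\kappa[-1]=\lambda[-1]$, as needed.
\end{proof}

\subsection{Realizing the values}
For $e\in\EL_N(S)$, there is a movie with an even number of crossings
\begin{equation}\label{eq:elementary}
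E_\ell[g]\longrightarrow E_\ell[eg].
\end{equation}
It is enough to treat $e=1+ae_{ij}$. Permute the first $N$ strands so that $i$ is above $j$, conjugate by a unipotent matrix, and permute back by the reversed word. Also, by Lemma \ref{lem:moves}(1), we can reorder the strands of $E_\ell[g]\oplus E_\ell[g']$ to obtain $E_\ell[g\oplus g']$.

\begin{proof}[Proof of Theorem \ref{thm:K1}]
One inclusion is Proposition \ref{prop:torsion}. For the other, we construct movies to which Lemma \ref{lem:close} applies.

Suppose $[u]=0$. Then $\diag(u,1,\dots,1)\in\EL_N(S)$ for some $N$. Start with $N$ eyes of level $0\in\Z$ and entry $1$, and reorder them to $E_0[I_N]$. Apply \eqref{eq:elementary} to reach $E_0[\diag(u,1,\dots,1)]$, and undo the reordering. Lemma \ref{lem:close} gives a knot with $r=0$ and $-u\in\Aug_0(\Lambda,S)$. A $0$-graded augmentation is $\rho$-graded for every $\rho$, so this settles the even case.

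Now let $\rho$ be odd and $[u]\in2K_1(S)$. Choose an even $N$ and $P\in\GL_N(S)$ with $\diag(u,1,\dots,1)\in\EL_N(S)P^2$. Starting from eyes with entry $1$, reorder to obtain
\[E_\rho[I_N]\oplus E_{\rho-1}[I_N]\oplus\dots\oplus E_0[I_N],\]
with levels taken mod $\rho$. Apply \eqref{eq:slide} to the $\rho$ consecutive pairs of summands from top to bottom, with $C=P,P^{-1},P,\dots,P$. The result is
\[E_\rho[P]\oplus E_{\rho-1}[-I_N]\oplus\dots\oplus E_1[-I_N]\oplus E_0[-P].\]
Since $N$ is even, $-I_N\in\EL_N(S)$, and \eqref{eq:elementary} restores the middle matrices to $I_N$.

The first and last summands have the same level mod $\rho$, so we can bring them together and reorder them to $E_0[\diag(P,-P)]$. Multiplying by $\diag(P,P^{-1})\in\EL_{2N}(S)$ gives $\diag(P^2,-I_N)$. A further use of \eqref{eq:elementary} gives $\diag(u,1,\dots,1)$. Undo all the reorderings. The total number of crossings is even, so Lemma \ref{lem:close} applies.
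\end{proof}

\section{Augmentations and Rulings over Division Rings}\label{sec:division}

We pass between augmentations and rulings using Barannikov's normal form \cite{Ba}, as is done over fields in \cite{CP,HR}. The additional point here is to keep track of the order in which units are multiplied.

\subsection{Extending across crossings}
A complex $M$ is {\bf monomial} if its strands are divided into pairs $a<b$ such that each $M_{ab}$ is a unit and all other entries vanish. For $c\in S^*$, let $T_k(c)$ be the identity matrix with the block $\diag(c,-c^{-1})$ in positions $k,k+1$.

\begin{lem}\label{lem:crossing}
Let $M$ be a monomial complex in which $k$ and $k+1$ are not paired with each other, and let $c$ be zero or a unit. Then $B_k(c)^{-1}MB_k(c)$ is unipotently conjugate to
\begin{enumerate}
\item $T_k(c)^{-1}MT_k(c)$, if $c\neq0$ and the pairs containing $k$ and $k+1$ are not interlaced;
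\item $B_k(0)MB_k(0)$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $c\neq0$. In the two cases we use the factorizations
\[B_k(c)=(1+c^{-1}e_{k+1,k})\,T_k(c)\,(1+c^{-1}e_{k,k+1})\quad\text{and}\quad B_k(c)=(1+ce_{k,k+1})B_k(0),\]
respectively. Write the first factor as $X=1+ae_{ij}$, and let $i',j'$ be the partners of $i,j$. It suffices to find a unipotent $Y=1+a'e_{i'j'}$ such that $XY$ commutes with $M$. Indeed, then $X^{-1}MX=YMY^{-1}$, and $Y$ commutes with $T_k(c)$ and $B_k(0)$.

Suppose the partners lie on opposite sides of the crossing. In both cases $i$ is then the upper strand of its pair and $j$ is the lower strand of its pair. So column $i$ and row $j$ of $M$ vanish, and we may take $Y=1$.

If the partners lie on the same side, then in both cases $i'<j'$ and $\mu_{i'}=\mu_{j'}$. When they lie below, choose $a'$ with $M_{ii'}a'=aM_{jj'}$. When they lie above, choose $a'$ with $a'M_{j'j}=M_{i'i}a$. With these choices $XY$ commutes with $M$.
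\end{proof}

\subsection{Augmentation to ruling and ruling to augmentation}
Let $R$ be a $\rho$-graded normal ruling, and choose a unit $c\in S^*$ at each switch. Starting from $M_0=E(x_1,\dots,x_m)$, define $M_j$ from $M_{j-1}$ by conjugating by $T_{k_j}(c)$ at a switch and by $B_{k_j}(0)$ at any other crossing. Each $M_j$ is monomial, with the pairing given by $R$. In particular $M_n=E(y_1,\dots,y_m)$. By Lemma \ref{lem:crossing}, the $M_j$ belong to a movie with the word of $\Lambda$. So Proposition \ref{prop:dictionary}(2) gives an element
\[\tau(R,c)\in\Aug_\rho(\Lambda,S),\]
the product of the $\tau_i=-s_iy_i^{s_i}$, starting at the base point.

Conversely, let $S$ be a division ring and let $\epsilon$ be a $\rho$-graded augmentation, with complexes $D_j$. We claim that each $D_j$ is unipotently conjugate to a monomial complex $M_j$. Take $M_0=D_0$. Given $M_{j-1}$, the strands $k_j$ and $k_j+1$ are not paired, because $(D_{j-1})_{k_j,k_j+1}=0$. By Lemma \ref{lem:moves}(3), $D_j$ is unipotently conjugate to $B_{k_j}(c)^{-1}M_{j-1}B_{k_j}(c)$ for some $c$. Since $c$ is zero or a unit, Lemma \ref{lem:crossing} provides $M_j$.

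The entries $(M_n)_{2i-1,2i}=(D_n)_{2i-1,2i}$ are units, so $M_n$ pairs the strands of each right cusp. The pairings of the $M_j$ therefore form a normal ruling $R$, whose switches occur in case (1) of the lemma. It is $\rho$-graded, since $c\neq0$ at a switch. Moreover $\epsilon(t)=\tau(R,c)$.

\subsection{Right cusps}
It remains to compute $\tau(R,c)$.

\begin{proof}[Proof of Theorem \ref{thm:division}]
Label each ruling path by $1$ at its left cusp. At a switch with unit $c$, change the labels $p$ and $q$ of the paths in positions $k$ and $k+1$ to $pc$ and $-qc^{-1}$. By construction, the entry of $M_j$ joining two paired paths is $\pm p^{-1}q$, where $p$ is the label of the upper path and $q$ that of the lower. Here and below, the signs depend only on $R$ and the orientation of $\Lambda$.

To a switch with incoming labels $p,q$ attach the unit $g=pcq^{-1}$. Choosing the units $c$ from left to right, we can make the units $g$ arbitrary. Now travel along $\Lambda$, and write $p_{\mathrm{in}}$ and $p_{\mathrm{out}}$ for the labels before and after a given point.
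\begin{itemize}
\item At a right cusp, $\tau_i=\pm p_{\mathrm{in}}^{-1}p_{\mathrm{out}}$.
\item At a switch, $p_{\mathrm{in}}p_{\mathrm{out}}^{-1}$ is $\pm g$ if we pass from position $k$ to position $k+1$, and $\pm g^{-1}$ if we pass from $k+1$ to $k$.
\item Elsewhere the label does not change.
\end{itemize}
Let $a_\gamma$ and $b_\gamma$ be the first and last labels on the $\gamma$th arc between right cusps. The product of the $\tau_i$ is conjugate to $\pm a_1b_1^{-1}\cdots a_mb_m^{-1}$. This equals $\eta\,w(g)$, where $\eta$ is a sign and $w(g)$ is the product of the $g^{\pm1}$ read along $\Lambda$.

To find $\eta$, take $S=\Z$ and all $c=1$. Each switch is passed twice, so $w(g)=1$. Since $K_1(\Z)=\{\pm1\}$, Proposition \ref{prop:torsion} forces $\eta=-1$.

The surface $\Sigma_R$ retracts onto the graph with a vertex for each disk and an edge for each switch. The units $g$ define a homomorphism $\pi_1(\Sigma_R)\to S^*$, every homomorphism arises in this way, and $w(g)$ is the image of the boundary. By the classification of surfaces, $\pi_1(\Sigma_R)$ has a free basis in which the boundary is a product of $b/2$ commutators of basis elements in the orientable case, and the product of their $b$ squares otherwise. So $w(g)$ ranges over $S^*(R)$. Both $S^*(R)$ and $\Aug_\rho(\Lambda,S)$ are closed under conjugation, and the theorem follows from the two constructions above.
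\end{proof}

\section{Augmentations without Rulings}\label{sec:noruling}

In this section we finish the proof of Theorem \ref{thm:main}. Complexes over $S$ will have potentials in $\Z$.

\subsection{Doubles}
For a complex $L$, let $L^+$ be the matrix $-L$ with all potentials raised by $1$. The {\bf double} of $L$ is
\[\widehat L=\mat{L^+}I0L.\]
It is contractible, with $H=\smat00I0$. The double of a single strand is an eye with entry $1$. Our use of doubles is in the spirit of Guillermou's doubling construction for sheaves \cite{Gu}.

\begin{lem}\label{lem:double}
If $Z$ is divided into diagonal blocks $L_1,\dots,L_k$, then there is a movie from $\widehat L_1\oplus\dots\oplus\widehat L_k$ to $\widehat Z$ whose word consists of exchanges of the $2k$ bundles $L_i^+,L_i$.
\end{lem}

\begin{proof}
Reorder the bundles of $\widehat Z$ as $L_1^+,L_1,\dots,L_k^+,L_k$. The matrix stays strictly upper triangular, and its diagonal blocks become the contractible complexes $\widehat L_i$. Apply Lemma \ref{lem:moves}(1) and (2), and reverse the movie.
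\end{proof}

\subsection{Homology of bundles}
Suppose a plat has an ungraded augmentation to $\Z/2$, with complexes $D_j$ as in Proposition \ref{prop:dictionary}. For a bundle $I$ at a given place in the plat, let $h(I)$ be the dimension of the homology of $(D_j)_I$. Since $h(I)=|I|-2\operatorname{rank}(D_j)_I$,
\begin{equation}\label{eq:range}
0\leq h(I)\leq|I|,\qquad h(I)\equiv|I|\pmod2.
\end{equation}
For adjacent bundles $I$ and $J$, the exact triangle in homology gives
\begin{equation}\label{eq:triangle}
h(I\cup J)\leq h(I)+h(J),\qquad\text{and}\qquad h(I)=h(J)\ \text{ if }\ h(I\cup J)=0.
\end{equation}

\begin{lem}\label{lem:exchange}
Suppose part of the plat exchanges adjacent bundles $I$ and $J$. Then the diagonal blocks of $I$, of $J$, and of any bundle disjoint from them are the same before and after the exchange. Moreover, $h(I\cup J)=h(I)+h(J)$ both before and after.
\end{lem}

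\begin{proof}
Say $I$ is above $J$. In the product of the matrices $B_k(c)=(1+ce_{k,k+1})B_k(0)$ along the exchange, move the transpositions to the right. The product becomes $X\Pi$, where $\Pi$ is the permutation matrix of the exchange and $X-1$ is supported in $I\times J$. Conjugation by $X$ does not change the diagonal blocks in question. After conjugation by $X$ the $I\times J$ block must vanish, because $\Pi$ moves it below the diagonal. So the block of $I\cup J$ is conjugate to the direct sum of the blocks of $I$ and $J$.
\end{proof}

\subsection{Construction of the knot}
Let $L_1,\dots,L_\nu$ be a list of complexes over $S$, possibly with repetitions. A {\bf relation} consists of distinct indices $\alpha_1,\dots,\alpha_k$, with $k\leq3$, and a contractible complex $Z$ divided into the diagonal blocks $L_{\alpha_1},\dots,L_{\alpha_k}$. It is {\bf split} if $k=3$ and the block between $L_{\alpha_1}$ and $L_{\alpha_2}$ is zero. Numbers $h_1,\dots,h_\nu$ {\bf satisfy} the relation if
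\begin{equation}\label{eq:relation}
\begin{cases}
h_{\alpha_1}=0&\text{when }k=1,\\
h_{\alpha_1}=h_{\alpha_2}&\text{when }k=2,\\
h_{\alpha_3}\leq h_{\alpha_1}+h_{\alpha_2}&\text{when $k=3$, with equality if the relation is split.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:encode}
Given such a list and finitely many relations, there is a Legendrian knot $\Lambda$ with $r(\Lambda)=0$ and $-1\in\Aug_0(\Lambda,S)$ which has the following property. If $\Lambda$ has a normal ruling, then there are integers $h_\alpha$ with $0\leq h_\alpha\leq|L_\alpha|$ and $h_\alpha\equiv|L_\alpha|\pmod2$ which satisfy all the given relations.
\end{prop}

\begin{proof}
We first build a movie over $S$. Apply Lemma \ref{lem:double} to each $L_\alpha$, divided into single strands. This gives a movie, the {\bf opening}, from a sum of eyes with entry $1$ to
\[V=\widehat L_1\oplus\dots\oplus\widehat L_\nu.\]
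Call the $2\nu$ bundles $L_\alpha^+,L_\alpha$ {\bf basic}. For each relation in turn, carry out the following steps.
\begin{enumerate}
\item Exchange summands of $V$ to obtain $\widehat L_{\alpha_1}\oplus\dots\oplus\widehat L_{\alpha_k}\oplus V'$.
\item Use Lemma \ref{lem:double} to pass to $\widehat Z\oplus V'$.
\item Since $Z$ and $Z^+$ are contractible, use Lemma \ref{lem:moves}(2) to pass to $Z^+\oplus Z\oplus V'$.
\item If the relation is split, exchange $L^+_{\alpha_1}$ with $L^+_{\alpha_2}$, and then exchange them back.
\item Exchange the bundle $Z^+$ with the bundle $Z\oplus V'$.
\item Run steps (1)--(5) backwards, returning to $V$.
\end{enumerate}
We perform all of these exchanges as sequences of exchanges of basic bundles. After the last relation, run the opening backwards. The whole movie has an even number of crossings and returns to $E(1,\dots,1)$. Let $\Lambda$ be the knot given by Lemma \ref{lem:close} with $\rho=0$ and $u=1$.

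Suppose $\Lambda$ has a normal ruling. By Theorem \ref{thm:division}, it has an ungraded augmentation to $\Z/2$. This augmentation need not be related to the movie over $S$, but it defines the function $h$ on the bundles of the same plat. Let $h_\alpha$ be the value of $h$ on the basic bundle in the position of $L_\alpha^+$ at the end of the opening. By \eqref{eq:range}, it has the required size and parity. By Lemma \ref{lem:exchange}, the value of $h$ on this bundle remains $h_\alpha$ throughout steps (1)--(6) for every relation.

The bundle of all strands of the movie has $h=0$ throughout these steps, since its block is conjugate to a sum of eyes. Apply Lemma \ref{lem:exchange} to step (5). As $h\geq0$, the bundle in the position of $Z^+$ has $h=0$ just before that step. This bundle is the union of the basic bundles $L^+_{\alpha_1},\dots,L^+_{\alpha_k}$. So \eqref{eq:triangle} gives \eqref{eq:relation} for $k=1$ and $k=2$. For $k=3$ it gives
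\[h_{\alpha_3}=h(L^+_{\alpha_1}\cup L^+_{\alpha_2})\leq h_{\alpha_1}+h_{\alpha_2}.\]
If the relation is split, then Lemma \ref{lem:exchange} applied to step (4) makes this an equality.
\end{proof}

\subsection{Ruling to rank function}

\begin{prop}\label{prop:rank}
Suppose that every Legendrian knot with $r=0$ and $-1\in\Aug_0(\Lambda,S)$ has a normal ruling. Then $S$ has an integer valued Sylvester rank function.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of integer valued functions $h$ on the set of all complexes over $S$ such that $0\leq h(L)\leq|L|$ and $h(L)\equiv|L|\pmod2$. It is a product of finite sets, so it is compact. Each contractible complex $Z$, divided into at most three diagonal blocks, imposes a closed condition \eqref{eq:relation} on $h\in\Omega$.

We claim that any finitely many of these conditions can be met. Form a list with a separate entry for each block of each $Z$ involved, so that each $Z$ is a relation. Whenever two of these entries are the same complex $L$, add an entry $L^+$ and relate it to each of them by the contractible complex $\widehat L$. Proposition \ref{prop:encode} and the hypothesis give numbers $h_\alpha$ satisfying all the relations. The added relations force equal entries to receive equal numbers. So the $h_\alpha$ define a function on the blocks involved, and any extension of it to an element of $\Omega$ proves the claim.

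By compactness, some $h\in\Omega$ meets all the conditions. It has the following properties.
\begin{enumerate}
\item[(a)] $h$ is $1$ on a single strand and $0$ on contractible complexes.
\item[(b)] $h(L)=h(L^+)=h(L')$ if $L'=g^{-1}Lg$ is a complex and $g$ is invertible of degree zero.
\item[(c)] If $D$ has diagonal blocks $L$ and $L'$, then $h(D)\leq h(L)+h(L')$, with equality if $D=L\oplus L'$.
\end{enumerate}
Property (a) is immediate. For (b), use the complex $\smat{L^+}g0{L'}$, which is conjugate to $\widehat L$, together with $\widehat L$ itself. For (c), divide $\widehat D$ into the blocks $L^+$, $(L')^+$, and $D$.

We now pass from complexes to matrices by the formula of Chuang and Lazarev \cite{CL}. For a $p\times q$ matrix $A$, let $L(A)=\smat0A00$, with $p$ strands of potential $1$ and $q$ strands of potential $0$. Set
\[\rk A=\tfrac12\bigl(p+q-h(L(A))\bigr).\]
This is a nonnegative integer. By (a) and (c), $\rk(1)=1$ and $\rk(0)=0$. By (b), $\rk$ is unchanged by multiplication on either side by an invertible square matrix.

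After its strands are reordered, $L\smat AC0B$ is a complex with diagonal blocks $L(A)$ and $L(B)$, and it is their direct sum when $C=0$. So (b) and (c) give
\[\rk\mat AC0B\geq\rk A+\rk B=\rk\mat A00B.\]
Next apply (c) to $L(A)$ with its first or last strand as one of the blocks. We find that deleting the first row or the last column of $A$ does not increase $\rk$, and that it preserves $\rk$ if the deleted row or column is zero. Therefore
\[\rk(AB)\leq\rk\begin{pmatrix}AB&A\end{pmatrix}=\rk\begin{pmatrix}A&0\end{pmatrix}=\rk A,\qquad
\rk(AB)\leq\rk\begin{pmatrix}B\\AB\end{pmatrix}=\rk\begin{pmatrix}0\\B\end{pmatrix}=\rk B.\]
Thus $\rk$ is a Sylvester rank function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2). An augmentation to $S$ can be composed with a homomorphism to a division ring, and Theorem \ref{thm:division} then gives a $\rho$-graded normal ruling. Conversely, the same theorem shows that a $\rho$-graded normal ruling gives a $\rho$-graded augmentation to $S$ with $\epsilon(t)=-1$. So (1) holds.

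If (2) fails, then by Theorem \ref{thm:CM} the ring $S$ has no integer valued Sylvester rank function. By Proposition \ref{prop:rank}, some knot with $r=0$ and $-1\in\Aug_0(\Lambda,S)$ has no normal ruling. Its augmentation is $\rho$-graded for every $\rho$, so (1) fails.
\end{proof}

\end{document}
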